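\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\def\spp{\vspace{5pt}\noindent}
\def\N{\mathcal N}

\title{A Short Proof of the Necessary Conditions for\\ Minimum $L^\infty$ Accelerations in Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Noakes used the Pontryagin Maximum Principle to find necessary conditions for a curve in a Riemannian manifold to minimise the $L^\infty$ norm of its covariant acceleration. We prove his theorem in full by maximising one quotient over a finite-dimensional vector space and making one variation of the curve. The proof is global and uses no control theory, functional analysis or $L^p$ approximation.
\end{abstract}

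\section{Introduction}
Suppose that a body must be steered from one state to another in a fixed time, with the peak force as small as possible.

\begin{example}\label{lineex}
A unit mass on a line is at rest at $0$ when $t=-1$, and must be at rest at $1$ when $t=1$. For any such motion $x$, integration by parts gives
$$1~=~\int_{-1}^{1}(-t)\,x^{(2)}(t)\,dt~\leq~\max|x^{(2)}|\int_{-1}^1|t|\,dt~=~\max|x^{(2)}|.$$
Equality holds exactly when $x^{(2)}=X/|X|$, where $X(t)=-t$. So the best acceleration has constant magnitude, and its direction is that of a solution of $X^{(2)}=0$.
\end{example}

\begin{example}
A rigid body turning about a fixed point traces a curve $x$ in $SO(3)$. In the kinetic energy metric, the applied torque corresponds to the covariant acceleration $\nabla_tx^{(1)}$. Minimising its mean square leads to Riemannian cubics \cite{nhp}, and minimising its peak norm is the problem of Noakes \cite{noakes}. The acceleration is now nonlinear in $x$, and no test field like $X$ is available in advance.
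\end{example}

The main theorem of \cite{noakes}, restated as Theorem \ref{mainthm} below, says that the pattern of Example \ref{lineex} persists in every Riemannian manifold, with $X^{(2)}=0$ replaced by the Jacobi equation along $x$. We prove this by exhibiting $X$: it is the solution of the Jacobi equation that is best aligned with the acceleration, in the sense of (\ref{quot}). The whole proof is in \S\ref{varsec} and \S\ref{proofsec}. The case of a free terminal velocity is treated in \S\ref{freesec}.

\section{Optimal Curves}
Throughout, $M$ is a $C^\infty$ Riemannian manifold of dimension $m\geq1$, not necessarily complete. Its Levi-Civita connection is $\nabla$, and its curvature is $R(X,Y)=\nabla_X\nabla_Y-\nabla_Y\nabla_X-\nabla_{[X,Y]}$. Fix $t_0<t_1$, points $x_0,x_1\in M$, and vectors $v_i\in TM_{x_i}$.

\spp
A curve or field on $[t_0,t_1]$ is {\em piecewise-$C^2$} if it is $C^1$, and is $C^2$ on each closed subinterval of some finite partition. Piecewise-continuous fields have one-sided limits, and a statement about such a field at a breakpoint refers to each of these limits.

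\begin{definition}
The set $F$ of {\em feasible} curves consists of the piecewise-$C^2$ curves $x:[t_0,t_1]\to M$ with position $x_i$ and velocity $v_i$ at time $t_i$, for $i=0,1$. A feasible curve is {\em optimal} if it minimises $J(x):=\max_t\Vert\nabla_tx^{(1)}\Vert$ over $F$.
\end{definition}

For fields $X$ along $x\in F$, write $L(X):=\nabla_t^2X+R(X,x^{(1)})x^{(1)}$.

\begin{theorem}[Noakes \cite{noakes}]\label{mainthm}
The covariant acceleration of an optimal curve $x$ has constant norm. There is a piecewise-$C^2$ function $\Phi:[t_0,t_1]\to[0,\infty)$, with a discrete set of zeros, such that $\phi:=\sqrt\Phi$ satisfies
\begin{equation}\label{eleq}
L(\phi\nabla_tx^{(1)})~=~{\bf 0}.
\end{equation}
Away from the zeros of $\Phi$, both $x$ and $\phi$ are $C^\infty$.
\end{theorem}

The proof in \cite{noakes}, which is the only earlier one known to us, has four stages. Constancy of the norm is proved first, using a notion of $L^\infty$-extremal. It follows that subarcs are optimal, so that one may work in a chart. There the Pontryagin Principle \cite{ponty} is applied to a system with $2m+1$ state variables, and the abnormal case is excluded. Finally a calculation with Christoffel symbols converts the costate equations into (\ref{eleq}). Equations of a similar form have since been obtained for related problems, as limits of penalised $L^p$ problems, by Gallagher and Moser \cite{gm} and by Katzourakis and Moser \cite{km}. None of these steps is needed here, and constancy of the norm comes out together with (\ref{eleq}).

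\spp
Our ingredients are old. Solving an $L^\infty$ problem with finitely many linear constraints by way of a finite-dimensional $L^1$ problem is the method of Krein's $L$-problem of moments \cite{krein}. It is familiar in optimal interpolation \cite{favard}, \cite{deboor} and in minimum effort control \cite{neustadt}. For the Euclidean case of Theorem \ref{mainthm} see Micchelli \cite{micchelli}, and for linear and nonlinear scalar operators see Fisher and Jerome \cite{fj}. The exponential variation, its first variation formula, the identity (\ref{green}), and the idea of building a variation from an inhomogeneous equation for $L$ all occur in \S3 of \cite{noakes}. They are justified again below.

\spp
What we add is the observation, Lemma \ref{varlem}, that the acceleration of an optimal curve also solves a {\em linear} moment problem along that curve. The classical method then works in any Riemannian manifold, and \S\ref{proofsec} carries it out directly, without quoting a duality theorem.

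\section{Variations}\label{varsec}
Let $x$ be optimal, and set $A:=\nabla_tx^{(1)}$ and $z:=J(x)$. All integrals are over $[t_0,t_1]$.

\spp
Take a parallel orthonormal frame along $x$. Like $x$, it is piecewise-$C^2$. In this frame $L=d^2/dt^2+Q(t)$, where the matrix $Q(t)$ of $R(\,\cdot\,,x^{(1)})x^{(1)}$ is continuous and symmetric. So for piecewise-continuous $Z$, the linear equation $L(W)=Z$ has a unique piecewise-$C^2$ solution with any prescribed values of $W$ and $\nabla_tW$ at one instant. In particular
$$\N~:=~\{Y:L(Y)={\bf 0}\}$$
is a vector space of dimension $2m$, whose members have $C^2$ components. Since $Q$ is symmetric, for $Y\in\N$ and piecewise-$C^2$ $W$ we have
\begin{equation}\label{green}
\langle L(W),Y\rangle~=~\frac{d}{dt}\bigl(\langle\nabla_tW,Y\rangle-\langle W,\nabla_tY\rangle\bigr).
\end{equation}

\begin{lemma}\label{varlem}
Let $B$ be a piecewise-continuous field along $x$ such that $\int\langle B-A,Y\rangle\,dt=0$ for all $Y\in\N$. Then $\beta:=\max_t\Vert B\Vert\geq z$.
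\end{lemma}

\spp
{\bf Proof:} Solve $L(W)=B-A$ with $W=\nabla_tW={\bf 0}$ at $t_0$. Integrating (\ref{green}) gives
\begin{equation}\label{endeq}
\langle\nabla_tW,Y\rangle-\langle W,\nabla_tY\rangle~=~0\quad\hbox{at }t_1,\quad\hbox{for all }Y\in\N.
\end{equation}
The values of $Y$ and $\nabla_tY$ at $t_1$ are arbitrary, so $W=\nabla_tW={\bf 0}$ at $t_1$ as well.

\spp
By compactness, the piecewise-$C^2$ curve $x_h(t):=\exp_{x(t)}(hW(t))$ is defined for small $|h|$. It is feasible, because $hW$ agrees with the zero field to first order at $t_0$ and $t_1$. On each piece, $x_h$ and its first two $t$-derivatives are smooth in $h$, with all $h$-derivatives continuous in $(h,t)$. So we may commute derivatives:
$$\nabla_h\nabla_t\partial_tx_h~=~\nabla_t^2\partial_hx_h+R(\partial_hx_h,\partial_tx_h)\partial_tx_h,$$
and at $h=0$ this is $L(W)=B-A$. By Taylor's theorem there is a constant $C$ such that, for all $t$ and all small $h>0$,
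$$\Vert\nabla_tx_h^{(1)}\Vert^2~\leq~\Vert A\Vert^2+2h\langle A,B-A\rangle+Ch^2~\leq~(1-h)\Vert A\Vert^2+h\Vert B\Vert^2+Ch^2,$$
where the second step uses $2\langle A,B\rangle\leq\Vert A\Vert^2+\Vert B\Vert^2$. Since $x$ is optimal,
$$z^2~\leq~J(x_h)^2~\leq~(1-h)z^2+h\beta^2+Ch^2.$$
Thus $z^2\leq\beta^2+Ch$, and letting $h\to0$ proves Lemma \ref{varlem}.

\section{Proof of Theorem \ref{mainthm}}\label{proofsec}
If $z=0$ then $x$ is a geodesic and we take $\Phi=1$. Otherwise set
\begin{equation}\label{quot}
\lambda~:=~\max_{Y\in\N\setminus\{{\bf 0}\}}~\frac{\int\langle A,Y\rangle\,dt}{\int\Vert Y\Vert\,dt},
\end{equation}
and let $X$ be a maximiser. One exists because $\N$ is finite-dimensional and the quotient is continuous and unchanged by positive scaling. The quotient is odd in $Y$, so $\lambda\geq0$.

\spp
If $X(s)={\bf 0}$ then $\nabla_tX(s)\neq{\bf 0}$ by uniqueness, and in the parallel frame
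$X(t)=(t-s)(\nabla_tX(s)+o(1))$ as $t\to s$. So the zeros of $X$ are isolated, hence finite in number, and the unit field $U:=X/\Vert X\Vert$ is piecewise-continuous.

\spp
For any $Y\in\N$, the function
$$\epsilon~\mapsto~\int\bigl(\lambda\Vert X+\epsilon Y\Vert-\langle A,X+\epsilon Y\rangle\bigr)\,dt$$
is nonnegative by (\ref{quot}), and vanishes at $\epsilon=0$. We may differentiate there under the integral sign, because the difference quotients of $\Vert X+\epsilon Y\Vert$ are bounded by $\Vert Y\Vert$ and tend to $\langle U,Y\rangle$ wherever $X\neq{\bf 0}$. The result is
$$\int\langle\lambda U-A,Y\rangle\,dt~=~0.$$
So Lemma \ref{varlem} applies to $B=\lambda U$, and gives $\lambda\geq z$. Therefore
$$\int\bigl(z-\langle A,U\rangle\bigr)\Vert X\Vert\,dt~=~(z-\lambda)\int\Vert X\Vert\,dt~\leq~0.$$
But $z-\langle A,U\rangle$ is piecewise-continuous, and is nonnegative because $\Vert A\Vert\leq z$. As $X$ has only finitely many zeros, $\langle A,U\rangle=z$ throughout. Together with $\Vert A\Vert\leq z$, this forces
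\begin{equation}\label{aligned}
A~=~zU.
\end{equation}
In particular $\Vert A\Vert=z$ is constant. The function $\Phi:=\Vert X\Vert^2$ is $C^2$ with finitely many zeros, and $\phi A=zX\in\N$, which is (\ref{eleq}).

\spp
Finally, put $y:=x^{(1)}$ and $P:=\nabla_tX$. Where $X\neq{\bf 0}$, equation (\ref{aligned}) shows that $(x,y,X,P)$ is a continuous, piecewise-$C^1$ solution of
$$x^{(1)}=y,\qquad\nabla_ty=zX/\Vert X\Vert,\qquad\nabla_tX=P,\qquad\nabla_tP=-R(X,y)y.$$
In any chart this is a first order system whose right hand side is $C^\infty$ for $X\neq{\bf 0}$. So $x$, $X$ and $\phi=\Vert X\Vert$ are $C^\infty$ wherever $\Phi\neq0$. This proves Theorem \ref{mainthm}.

\section{Two Points and One Velocity}\label{freesec}
The same argument gives Theorem 2 of \cite{noakes}, where the details of the proof are omitted.

\begin{theorem}[Noakes \cite{noakes}]\label{freethm}
Suppose that $x$ minimises $J$ among piecewise-$C^2$ curves with $x(t_0)$, $x^{(1)}(t_0)$ and $x(t_1)$ prescribed. Then the conclusions of Theorem \ref{mainthm} hold with $\Phi(t_1)=0$.
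\end{theorem}

\spp
{\bf Proof:} If $z=0$ take $\Phi(t)=(t_1-t)^2$. Otherwise replace $\N$, in Lemma \ref{varlem} and in \S\ref{proofsec}, by its $m$-dimensional subspace $\{Y\in\N:Y(t_1)={\bf 0}\}$. Now (\ref{endeq}) gives only $W(t_1)={\bf 0}$, but this is all that $x_h$ needs in order to meet the constraint at $t_1$. Everything else is unchanged, and $X(t_1)={\bf 0}$ by construction. This proves Theorem \ref{freethm}.

\section{Conclusion}
The acceleration of an optimal curve has the least $L^\infty$ norm among fields with the same $2m$ moments against the kernel of $L$. Noakes' necessary conditions follow from this and the case of equality in the Cauchy--Schwarz inequality. The proof also identifies the unknowns in those conditions: the optimal value $J(x)$ is the maximum in (\ref{quot}), and $\phi$ may be taken to be the norm of any maximiser.

\end{document}
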